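\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\lx}{\lessapprox}
\newcommand{\ls}{\lesssim}
\newcommand{\um}{\underline\mu}

\begin{document}

\title[Euler--Korteweg equations with vorticity]{Large time existence for the Euler--Korteweg equations with vorticity and slowly decaying data}
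\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Euler--Korteweg system near a stable constant state. We show that the lifespan is at least a multiple of the inverse of the $H^{s-1}$ norm $(s>5/2)$ of the initial vorticity, provided that the irrotational part of the data is small in a high Sobolev space and in $\langle x\rangle^{-\sigma}L^2$ for some $\sigma>1/4$. Earlier results require $\sigma=1$, an additional integrability condition, and smallness of the rotational velocity itself. For $\sigma<1/2$ even linear waves need not decay at an integrable rate, and we replace this decay by a bilinear estimate for the quasilinear flow. For irrotational data we obtain global existence and scattering under the same weak localization.
\end{abstract}

\maketitle

\section{Introduction}

We study the time of existence of solutions to the Euler--Korteweg system in $\R^3$,
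\begin{equation}\label{EK}
\left\{\begin{array}{l}
\pt\rho+\dv(\rho u)=0,\\
\rho\pt u+\rho u\cdot\na u+\na P(\rho)=\rho\na\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\na\rho|^2\big),\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$ is the density and $u$ the velocity. The pressure $P$ and the capillarity $K$ are smooth near a reference density $\bar\rho>0$, with $P'(\bar\rho)>0$ and $K(\bar\rho)>0$. After rescaling we may assume $\bar\rho=P'(1)=K(1)=1$. The system describes capillary fluids. When $\rho K(\rho)$ is constant and the flow is irrotational, the Madelung transform turns it into a semilinear equation of Gross--Pitaevskii type. In general it is quasilinear.

Let $\cP$ be the Leray projector and $\cP^\perp=\mathrm{Id}-\cP$. Local well-posedness in $H^{s+1}\times H^s$, $s>5/2$, is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}. Lifespan bounds in terms of the size of the whole perturbation are given in \cite{BC} and, for irrotational flows, in \cite{KTY}. Audiard and Haspot \cite{AH} proved global existence for small irrotational data, building on the work of Gustafson, Nakanishi and Tsai \cite{GNT3} on the Gross--Pitaevskii equation. Both papers use the weight $|x|$. For the Gross--Pitaevskii equation the weight can be traded for angular regularity \cite{GHN}.

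For flows with vorticity, Audiard \cite{Au} bounded the lifespan from below by the inverse of a weighted norm of $\cP u_0$. A result of this kind for the Euler--Maxwell system had been obtained by Ionescu and Lie \cite{IL}. The work closest to ours is that of Sun \cite{Sun}, who proved the lower bound $c/\|\cP u_0\|_{H^s}$ for $5/2<s\le3$. His hypotheses are that $\|\cP u_0\|_{H^s}$ and
\[
\|(\rho_0-1,\cP^\perp u_0)\|_{H^{N+1}\times H^N}+\|x(\rho_0-1,\cP^\perp u_0)\|_{L^2}+\|(\rho_0-1,u_0)\|_{W^{7,1}\times W^{6,1}}
\]
are small, with $N$ large. Our main result is the following.

\begin{theorem}\label{main}
Let $\sigma>1/4$ and $s>5/2$, and let $N\ge N_0(\sigma,s)$ be an integer. There exist $\delta_0,C>0$ such that the following holds for $0<\delta\le\delta_0$ and $0<\ep\le\delta^2$. Suppose that $u_0\in H^s$ and
\begin{gather*}
\|\curl u_0\|_{H^{s-1}}\le\ep,\\
\|(\rho_0-1,\cP^\perp u_0)\|_{H^{N+1}\times H^N}+\|\langle x\rangle^\sigma(\rho_0-1,\cP^\perp u_0)\|_{L^2}\le\delta .
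\end{gather*}
Then \eqref{EK} has a unique solution
\[
(\rho-1,u)\in C([0,T_\ep],H^{s+1}\times H^s),\qquad T_\ep=\delta^2\ep^{-1}.
\]
For $t\le T_\ep$ one has $\|\curl u(t)\|_{H^{s-1}}\le C\ep$, and $(\rho-1,\cP^\perp u)(t)$ is the sum of a term of norm at most $C\delta$ in $H^{N+1}\times H^N$ and a term of norm at most $C\ep^{2/3}$ in $H^{s+1}\times H^s$.

If moreover $\cP u_0\in H^N$, then $(\rho-1,u)\in C([0,T_\ep],H^{N+1}\times H^N)$.
\end{theorem}

With $\delta=\delta_0$ the lifespan is at least $\delta_0^2/\|\curl u_0\|_{H^{s-1}}$. The limit $\ep\to0$ gives the next statement, in which $H=|D|\jD$ and $U=\jD\ell-i|D|^{-1}\dv u$, with $\ell=\int_1^\rho\sqrt{K(r)/r}\,dr$.

\begin{corollary}\label{cor}
If $\curl u_0=0$ in Theorem \ref{main}, the solution is global and stays of size $O(\delta)$ in $H^{N+1}\times H^N$. Moreover $\|U(t)-e^{-itH}f_\infty\|_{L^2}\le C\delta\langle t\rangle^{-1/4}$ for some $f_\infty\in H^N$.
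\end{corollary}

\begin{remark}\rm
Theorem \ref{main} improves the lifespan theorem of \cite{Sun} in three ways. The weight $|x|$ is replaced by $\langle x\rangle^{1/4+}$. The $L^1$ assumptions are dropped. Finally, only the vorticity is measured, so the kinetic energy may be arbitrarily large. For instance, if $\cP u_0=\ep L^{-1/2}V(x/L)$ with $L\ge1$, the vorticity has size $\ep$, whereas $\|\cP u_0\|_{H^s}\sim\ep L$. We do not prove that the exponent $1/4$ is optimal, and we make no claim for $\sigma\le1/4$.
\end{remark}

The proofs in \cite{AH,Au,Sun} rest on the integrability in time of the Lipschitz norm of the irrotational part. For $\sigma<1/2$ no such bound holds, even for the linear flow. Indeed, the packet $R^{-3/2}e^{ix_1}\chi(x/R)$ has weighted norm $R^\sigma$ and keeps its amplitude for a time $R^2$, so its $L^1_tL^\infty_x$ norm is $\gtrsim R^{1/2}$.

To see what takes its place, consider on $[T,2T]$ a wave $V$ of frequency $\la\gg1$ which solves
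\[
\pt V=i\dv((1+\alpha)\na V),
\]
where $\alpha$ is a low frequency wave of size $T^{-\sigma}$ in $L^2$. Energy estimates only require control of $\|\alpha V\|_{L^1L^2}$. Since the equation is quasilinear, $V$ resembles a free wave only on intervals of length $T/\la^2$. On each of them $V$ crosses $\alpha$ at speed $\la$, which gives a bilinear constant $\la^{-1/2}(T/\la^2)^{1/4}$. We show that these $\la^2$ contributions are almost orthogonal. Their sum is then $T^{1/4}$, uniformly in $\la$, and this explains the condition $\sigma>1/4$.

Interactions between bounded frequencies are treated with the nonlinear Loomis--Whitney inequality \cite{BCW,BHT,KS}, as in the local theory of the Zakharov system \cite{BH}. Trilinear transversality was recently applied to the semilinear quadratic Schr\"odinger equation in \cite{BBC}. The use of bilinear estimates in place of pointwise decay is in the spirit of the work of Ifrim and Tataru \cite{IT} on cubic quasilinear flows. Our high frequency energy is a frequency localized form of the gauge method of \cite{BDD}. The vorticity is estimated in coordinates which follow the acoustic displacement, an idea familiar from Lagrangian mean theory \cite{AM}.

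\textbf{Organisation of the paper.} In Section 2 we deduce Theorem \ref{main} from two bilinear estimates, which are proved in Section 3. The appendix contains the linear and commutator estimates.

\section{Proof of Theorem \ref{main}}

We may assume that $\sigma=\frac14+\eta$ with $0<\eta\le\frac1{100}$, and we place the data at time $t=1$. Following \cite{BDD}, set $a=\sqrt{\rho K(\rho)}$ and $g=\int_1^\rho P'(r)r^{-1}dr$, and regard them as functions of $\ell$. Then $a(0)=g'(0)=1$, $\na\ell=a\na\log\rho$, and \eqref{EK} becomes
\[
\pt\ell+u\cdot\na\ell+a\dv u=0,\qquad
\pt u+u\cdot\na u+\na g=\na\big(a\Delta\ell+\tfrac12|\na\ell|^2\big).
\]
Let $v=\cP u$ and $w=\cP^\perp u$, so that $\ell=\jD^{-1}\re U$ and $w=\na|D|^{-1}\im U$. We have $(\pt+iH)U=\mathcal N$, where
\begin{equation}\label{N}
\mathcal N=-\jD\big(u\cdot\na\ell+(a-1)\dv w\big)+i|D|\big((a-1)\Delta\ell+\tfrac12|\na\ell|^2-g+\ell\big)+i|D|^{-1}\dv(u\cdot\na u).
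\end{equation}
We split $\mathcal N=Q(U,U)+\mathcal C+\mathcal S$, with
\begin{align*}
Q(U,U)&=-\jD\big(\dv(\ell w)+(a'(0)-1)\ell\dv w\big)\\
&\quad+i|D|\big(a'(0)\ell\Delta\ell+\tfrac12|\na\ell|^2-\tfrac12|w|^2-\tfrac12g''(0)\ell^2\big),\\
\mathcal C&=-\jD(a_2\dv w)+i|D|(a_2\Delta\ell-g_3),\\
\mathcal S&=-\jD(v\cdot\na\ell)+i|D|^{-1}\dv(v\cdot\na w+u\cdot\na v).
\end{align*}
Here $Q$ is symmetric and $\R$-bilinear, and $a_2=O(\ell^2)$, $g_3=O(\ell^3)$ are the Taylor remainders of $a$ and $g$.

\medskip\noindent\textbf{Notation.}
Let $\psi$ be a smooth, radial, nonincreasing cut-off, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\mu\in2^{\mathbb Z}$ put $S_\mu=\psi(D/\mu)$, $\Delta_\mu=S_\mu-S_{\mu/2}=\phi(D/\mu)$ and $\um=\min(\mu,1)$. For dyadic $\la\ge2$ put $U_\la=\Delta_\la U$, and let $U_1=S_1U$.

We work on intervals $I=[T,T']\subset[T,2T]$, with $T\ge1$ dyadic. Space-time norms are taken over $I$. We fix $\kappa>0$ small in terms of $\eta$ and $s$, take $N\ge s+1/\kappa$, and let $\Lambda$ be the least dyadic number with $\Lambda\ge T^\kappa$. We write $A\lx B$ if $A\ls\Lambda^{C}B$ with an exponent $C$ that depends only on $s$, and $A\approx B$ if $A\lx B\lx A$. Thus $\log(2T)\lx1$. By the choice of $\kappa$, all such losses are $O(T^{\eta/100})$.

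For $1\le R\le T$, an \emph{$R$-wave} is a function
\[
W=e^{-itH}\chi(D/\mu)f,\qquad R^{-1}\le\mu\le2\Lambda,\quad\|f\|_{L^2}\le1,
\]
where $\chi$ lies in a bounded subset of $C_c^\infty(\{\frac14<|\xi|<4\})$ and, if $R<T$, $f$ is supported in $\{|x|\le R\}$. By \eqref{disp} and Bernstein's inequality,
\begin{equation}\label{Wdecay}
\|W(t)\|_{L^q}\lx(R/T)^{\frac32-\frac3q},\qquad t\in I,\quad 2\le q\le\infty.
\end{equation}

Let $\vs=\tau+H(\xi)$ be the modulation and $\varpi=T^{-1}+\min(|\vs|,|\vs|^{2/3})$. Define
\begin{gather*}
\|F\|_Y=\inf\big\{\|F_1\|_{L^1L^2}+\|\min(\varpi,1)^{-1/2}\hat F_2\|_{L^2(\R^4)}:\ F=F_1+F_2\text{ on }I\big\},\\
\|V\|_X=\|V(T)\|_{L^2}+\|(\pt+iH)V\|_Y .
\end{gather*}
By Lemma \ref{transfer}, estimates for free waves in mixed Lebesgue norms extend to $X$. The next two results are proved in Section 3.

\begin{proposition}\label{low}
If $V_1,V_2$ have frequencies $\ls\Lambda$, then $\|Q(V_1,V_2)\|_Y\lx\|V_1\|_X\|V_2\|_X$. If $W,W'$ are $R$-waves, then $\|Q(W,W')\|_Y\lx(R/T)^{1/4}$.
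\end{proposition}

\begin{proposition}\label{high}
There is an absolute dyadic constant $A$ with the following property. Let $\la\ge A\Lambda$, and let $V$ have frequencies in $\{\la/4\le|\xi|\le4\la,\ \pm\xi_j\ge|\xi|/2\}$ for some $j$ and some sign. Suppose that
\[
(\pt+iH)V=i\dv(\alpha\na V)+F,
\]
where $\alpha$ is real, Lipschitz in $x$, and $|\alpha|\le1/A$. Then for every $R$-wave $W$,
\[
\|WV\|_{L^1L^2}\lx R^{1/4}\big(\|V\|_{L^\infty L^2}+\la^{-1}\|F\|_{L^1L^2}+\la^{-2}\|(\pt+iH)V\|_{L^1L^2}\big).
\]
\end{proposition}

We measure $U$ in the norm
\[
\|U\|_m^2=\sum_{\la\ge1}m(\la)^2\|U_\la\|_{L^2}^2,\qquad m(\la)=\min(\delta^{-1}\la^N,\ep^{-2/3}\la^s).
\]
Note that $2^s\le m(2\la)/m(\la)\le2^N$. A function with $\|U\|_m\ls1$ is the sum of a term $O(\delta)$ in $H^N$ and a term $O(\ep^{2/3})$ in $H^s$. On $I$ we write
\[
U^\flat=S_\Lambda U,\qquad U^\sharp=U-U^\flat,\qquad G=U^\flat-e^{-i(t-T)H}U^\flat(T).
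\]
Theorem \ref{main} will follow from this a priori estimate.

\begin{theorem}\label{boot}
There is $M>0$ such that the following holds for $\delta$ small. Let $t_*\le2\delta^2/\ep$, and consider a solution in $C([1,t_*],H^{s+1}\times H^s)$ with data as in Theorem \ref{main}. Suppose that for $1\le t\le t_*$,
\begin{equation}\label{H1}
\|U(t)\|_m\le M,\qquad\|\na v(t)\|_{H^{s-1}}\le M\ep,\qquad\int_1^t\|U\|_{W^{1,3}}\,dt'\le t^{2/3},
\end{equation}
and that for all dyadic $T\le t_*$, on $I=[T,\min(2T,t_*)]$,
\begin{equation}\label{H2}
\|G\|_{L^\infty L^2\cap L^2L^6}\le\delta T^{-\sigma}.
\end{equation}
Then \eqref{H1} and \eqref{H2} hold with the right-hand sides divided by two.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{boot}.}
Implicit constants may depend on $M$, but not on $\delta,\ep,T,t_*$. Fix $T\le t_*$. Since $\ep T\le2\delta^2$, at all times in $[1,t_*]$ we have
\begin{equation}\label{sharp}
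\|U\|_{H^s}\ls\delta,\qquad\|U-S_\Lambda U\|_{H^s}\ls\delta\Lambda^{s-N}+\ep^{2/3}\ls\delta T^{-2/3},\qquad\|v\|_{W^{1,6}\cap W^{1,\infty}}\ls\ep.
\end{equation}
H\"older's inequality gives $\|\mathcal S\|_{L^2}\ls\ep\|U\|_{W^{1,3}}+\ep^2$. Let $f(t)=e^{itH}U(t)$. Using \eqref{H1}, and summing \eqref{H2} and \eqref{sharp} over dyadic intervals, we get
\begin{equation}\label{incr}
\int_1^t\|\mathcal S\|_{L^2}\ls\delta^2t^{-1/3},\qquad\|f(t')-f(t)\|_{L^2}\ls\delta t^{-\sigma}\qquad(1\le t\le t'\le t_*).
\end{equation}

\medskip\noindent\textbf{Step 1. Structure of the low frequencies.}

\begin{lemma}\label{decomp}
On $I$ we have $U^\flat=\sum_kc_kW_k+U^*$. The sum has $\lx1$ terms, $W_k$ is an $R_k$-wave, and $|c_k|\lx\delta R_k^{-\sigma}$. Moreover $U^*=G+e^{-itH}f^*$ has frequencies $\le2\Lambda$, and $\|f^*\|_{L^2}\lx\delta T^{-\sigma}$.
\end{lemma}

\begin{proof}
We claim that
\begin{align}
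\|S_\mu f(T)\|_{L^2}&\ls\delta\mu^\sigma,&&T^{-1}\le\mu\le1,\label{L1}\\
\|\Delta_\mu f(T)\|_{L^2(|x|>R)}&\lx\delta R^{-\sigma},&&\mu\le\Lambda,\quad\Lambda/\um\le R\le T.\label{L2}
\end{align}
Given this, take $f^*=S_{\Lambda/(2T)}f(T)$. For $\Lambda/T\le\mu\le\Lambda$, cut $\Delta_\mu f(T)$ along the spheres of dyadic radii $R\in[\Lambda/\um,T]$. Then apply to each piece a multiplier $\chi(D/\mu)$ with $\chi\phi=\phi$. The innermost piece is bounded by \eqref{L1} (trivially if $\mu>1$), and the others by \eqref{L2}.

Hardy's inequality gives $\|S_\mu f(1)\|_{L^2}\ls\delta\mu^\sigma$. Bernstein's inequality gives $\|S_\mu(Q(U,U)+\mathcal C)\|_{L^2}\ls\delta^2\mu^{3/2}$. We integrate the equation up to $t=1/\mu$ and use \eqref{incr} to obtain \eqref{L1}.

For \eqref{L2} we may assume $t_R:=R/\Lambda^2\ge1$. Let $y=(\ell,\na\ell,w)$ and
\[
e=\tfrac12\rho|w|^2+\tfrac12K|\na\rho|^2+\int_1^\rho g\,d\rho\sim|y|^2,\qquad
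\mathcal B=\tfrac12|w|^2+g-a\Delta\ell-\tfrac12|\na\ell|^2 .
\]
The pair $(\ell,w)$ solves the irrotational system with source terms $F_1,F_2$ such that $\|F_1\|_{H^1}+\|F_2\|_{L^2}\sim\|\mathcal S\|_{L^2}$. Therefore
\[
\pt e+\dv\big(\rho w\mathcal B+K\na\rho\,\dv(\rho w)\big)=O\big(|y|\,|(F_1,\na F_1,F_2)|\big),
\]
and the flux is $O(|y|^2+|y||\na y|)$. The weight $\zeta=(1+\exp(\Lambda/2-\Lambda\langle x\rangle/R))^{-1}$ has bounded derivatives, and $|\na\zeta|\le\Lambda R^{-1}\zeta$. Splitting $\zeta y_j$ at frequency $\Lambda$ as in \eqref{sharp}, we find for each component
\[
\|\zeta\na y_j\|_{L^2}\ls\Lambda\|\zeta y_j\|_{L^2}+\delta T^{-2/3}.
\]
Also $\zeta\ls R^{-\sigma}\langle x\rangle^\sigma+T^{-1}$. Hence $\mathcal E=(\int\zeta^2e)^{1/2}$ satisfies
\[
\mathcal E(1)\lx\delta R^{-\sigma},\qquad\mathcal E'\ls t_R^{-1}(\mathcal E+\delta T^{-2/3})+\|\mathcal S\|_{L^2}.
\]
By Gr\"onwall's inequality and \eqref{incr}, $\|y(t_R)\|_{L^2(|x|>R/2)}\lx\delta R^{-\sigma}$. Now $\Delta_\mu f(t_R)$ is obtained from $y(t_R)$ by a bounded multiplier whose derivatives of order $k$ are $O((R/\Lambda)^k)$. Its kernel is therefore $O(T^{-1})$ in $L^1(|x|>R/2)$. This gives \eqref{L2} with $f(t_R)$ in place of $f(T)$, and \eqref{incr} finishes the proof.
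\end{proof}

Introduce the pointwise majorant
\[
b=|(\ell,\na\ell,\na^2\ell,w,\na w,v,\na v)|,
\]
and let $b^\flat$ be the same expression for $(S_\Lambda\ell,S_\Lambda w,0)$. Then $b\ls b^\flat+\|U^\sharp\|_{B^1_{\infty,1}}+\ep$. If $p\ge2$ and $\frac2p+\frac3q\le\frac32$, then Lemma \ref{decomp}, \eqref{Wdecay}, \eqref{H2} and the Strichartz estimates give
\[
\|(U^\flat,b^\flat)\|_{L^pL^q}\lx\delta\max_{1\le R\le T}R^{-\sigma}\min\big(1,T^{\frac1p}(R/T)^{\frac32-\frac3q}\big).
\]
Together with \eqref{sharp}, this yields
\begin{equation}\label{mixed}
\begin{gathered}
\|U^\flat\|_{L^{8/3}L^4\cap L^4L^3}\lx\delta T^{-\sigma/2},\qquad\|U^\flat\|_{L^3L^6}+\|b^\flat\|_{L^2L^\infty}\lx\delta T^{-2\sigma/3},\\
\|b\|_{L^2L^\infty}\lx\delta T^{-1/6},\qquad\|b\|_{L^\infty L^\infty}\lx\delta T^{-\sigma}.
\end{gathered}
\end{equation}
In particular $\|U\|_{L^1W^{1,3}}\lx\delta T^{5/8}$. Summing over $T$ improves the third bound in \eqref{H1}.

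\medskip\noindent\textbf{Step 2. Estimate of $G$.}
Let $\Sigma=\sum_kc_kW_k$. For $V$ with frequencies $\ls\Lambda$ we have
\begin{equation}\label{Qlin}
\|Q(\Sigma,V)\|_Y+\|Q(U^\flat,V)\|_Y\lx\delta T^{-\eta}\|V\|_X .
\end{equation}
Indeed, by Proposition \ref{low} and \eqref{Wdecay}, the term $c_kW_k$ contributes the factor
\[
\delta R_k^{-\sigma}\min(1,R_k^{3/2}T^{-1/2})\le\delta T^{-\sigma/3},
\]
and $\|Q(U^*,V)\|_{L^1L^2}\lx T^{1/4}\|U^*\|_{L^{8/3}L^4}\|V\|_{L^{8/3}L^4}\lx\delta T^{-\eta}\|V\|_X$.

If $R_k\le R_l$, both $W_k$ and $W_l$ are $R_l$-waves. So \eqref{Wdecay} and the second part of Proposition \ref{low} give
\[
\|Q(c_kW_k,c_lW_l)\|_Y\lx\delta^2\min\big(R_k^{3/2}T^{-1/2},R_k^{-1/4}T^{-1/4}\big)\le\delta^2T^{-2/7}.
\]
By \eqref{sharp} and \eqref{mixed},
\[
\|S_\Lambda Q(U+U^\flat,U^\sharp)\|_{L^1L^2}\lx\delta^2T^{-1/3},\qquad
\|S_\Lambda\mathcal C\|_{L^1L^2}\lx\|U\|_{L^3W^{1,6}}^3\lx\delta^3T^{-2\sigma}.
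\]
Write $Q(U,U)=Q(\Sigma,\Sigma)+Q(\Sigma+U^\flat,U^*)+Q(U+U^\flat,U^\sharp)$ and use \eqref{incr} for $\mathcal S$. We get
\[
\|G\|_X\lx\delta^2T^{-2/7}+\delta T^{-\eta}(\delta T^{-\sigma}+\|G\|_X).
\]
The left-hand side is finite and $\sigma+\eta<2/7$. Hence $\|G\|_X\lx\delta^2T^{-\sigma-\eta}$, which improves \eqref{H2}. It also shows that
\begin{equation}\label{Ustar}
\|U^*\|_X\lx\delta T^{-\sigma}.
\end{equation}

\medskip\noindent\textbf{Step 3. Estimate of the vorticity.}
Let $n=\rho-1$, $\Xi=-\na\Delta^{-1}n$ and $\Gamma(t,x)=x-\Xi(t,x)$. Since $\|\na\Xi\|_{H^{s+1}}\ls\delta$, the map $\Gamma(t)$ is a diffeomorphism. Composition with $\Gamma^{\pm1}$ is bounded on $H^{s-1}$, with a bound independent of $M$ when $\delta$ is small. The mass equation gives $\pt\Xi=w+\cP^\perp(nu)$. Define $u'$ by
\[
u'\circ\Gamma=(\pt+u\cdot\na)\Gamma=v-\cP^\perp(nu)-u\cdot\na\Xi .
\]
The term linear in $w$ has cancelled. The field $\Omega=\rho^{-1}\curl u$ commutes with $\pt+u\cdot\na$. Therefore $\Omega'=(\Omega\cdot\na\Gamma)\circ\Gamma^{-1}$ solves
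\[
\pt\Omega'+u'\cdot\na\Omega'=\Omega'\cdot\na u',\qquad\text{and}\quad\|\na u'\|_{H^{s-1}}\ls\ep+\|nw\|_{H^s}+\|w\cdot\na\Xi\|_{H^s}.
\]
On $I$ put $z(t)=\|U^\flat\|_{L^4}+\delta T^{-2/3}$. Then $S_\Lambda\ell$, $S_\Lambda w$ and their Riesz transforms are $\lx z$ in $W^{s+2,4}$. Moreover
\[
\|n-S_\Lambda\ell\|_{H^s}+\|w-S_\Lambda w\|_{H^s}\ls\delta T^{-2/3}+\|\ell\|_{L^\infty}\lx z .
\]
Thus both products are $\lx z^2$ in $H^s$, and $\int_Iz^2\lx\delta^2T^{-\eta}$ by \eqref{mixed}. Summing over $T$, we get $\int_1^{t_*}\|\na u'\|_{H^{s-1}}\ls\delta^2$. The standard transport estimate \cite[Chapter 3]{BCD} now gives
\[
\|\na v(t)\|_{H^{s-1}}=\|\curl u(t)\|_{H^{s-1}}\le C_0\ep\,e^{C\delta^2},
\]
with $C_0$ independent of $M$. This improves the second bound in \eqref{H1} if $M\ge4C_0$.

\medskip\noindent\textbf{Step 4. Energy estimate at high frequency.}
Let $\Lambda_1=64A\Lambda$ and
\begin{gather*}
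\mathbf B=\|U^\sharp\|_{L^1B^1_{\infty,1}},\qquad
\mathbf Z^2=\sum_{\la\ge\Lambda_1/8}m(\la)^2\sup_{y\in\R^3}\|b^\flat(\cdot+y)U_\la\|_{L^1L^2}^2,\\
\mathbf R=\mathbf B+\mathbf Z+\ep T+\delta T^{-\eta/2}.
\end{gather*}
These quantities are finite by \eqref{H1}. From \eqref{mixed} and $\ep T\le2\delta^2$,
\begin{equation}\label{bsmall}
\|b\|_{L^2L^\infty}^2+\ep^{1/3}\|b\|_{L^1L^\infty}\ls\mathbf B+\delta T^{-\eta/2}.
\end{equation}

For $\la>\Lambda_1$ write $f_<=S_{\la/32}f$, $f_>=f-f_<$ and $\tilde f=\tilde Sf$, where $\tilde S=S_{16\la}-S_{\la/16}$. For families indexed by $\la$, we write $F\equiv F'$ if
\[
\sum_{\la>\Lambda_1}m(\la)^2\|F-F'\|_{L^1L^2}^2\ls\mathbf R^2 .
\]
No power of $\Lambda$ is allowed here. Let $\beta=\|U^\sharp\|_{B^1_{\infty,1}}+\ep+\|b\|_{L^\infty}^2$. By Minkowski's inequality and \eqref{bsmall}, the following families are $\equiv0$:
\begin{itemize}
\item[(a)] the averaged products $L(b,\tilde U)$ defined in the appendix;
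\item[(b)] those for which $m(\la)\|F(t)\|_{L^2}$ has $\ell^2$ norm $\ls\beta+\ep^{1/3}\|b\|_{L^\infty}$ at each time. This is the case if $\|F\|_{L^2}\ls\|b\|_{L^\infty}\|\tilde v\|_{L^2}$.
\end{itemize}
Let $h(\xi)=H(\xi)-|\xi|^2$, which is bounded and is a symbol of order $0$ for $|\xi|\ge1$. Set
\[
\mathcal L=\pt+u\cdot\na-i\rho^{-1}\dv(\rho a\na)+ih(D)=\pt+iH+u\cdot\na-i\dv((a-1)\na)-i\na\ell\cdot\na .
\]

\begin{lemma}\label{para}
If $\Theta=\chi(D/\la)$ with $\chi\in C_c^\infty(\{\frac14<|\xi|<4\})$, then $\Theta(\mathcal L\tilde U+\na\ell\cdot|D|\tilde v)\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{tame}, $g_3$ gives a term of type (b). To each other product in \eqref{N} we apply
\[
\Theta(ff')=\Theta(f_<\tilde f'+\tilde ff'_<+f_>f'_>).
\]
Since $(S_\Lambda f)_>=0$,
\[
\la^2\|(a-1)_>\|_{L^\infty}+\la\|(\ell,\na\ell,u)_>\|_{L^\infty}+\|\na u_>\|_{L^\infty}\ls\beta,
\]
while $m(\la)(\la^{-1}\|U_>\|_{H^1}+\|v_>\|_{L^2})$ is bounded in $\ell^2$. So all the products $f_>f'_>$ give terms of type (b). By \eqref{tame}, so do the products containing $\tilde a_2$. The products $\tilde\ell\,(\dv w,\Delta\ell,\ell)_<$ and $\tilde u\cdot\na u_<$ give terms of type (a) or (b).

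In the remaining products we may drop the subscript $<$, up to terms of the same types, because $f_>=\la^{-k}L(\na^kf,1)$ for $k=1,2$. Recall that $\dv w=-|D|\im U$ and that $\jD-|D|$ has order $-1$. After applying $\Theta$ to both sides, \eqref{comm} gives
\begin{align*}
\jD(u\cdot\na\tilde\ell+\tilde u\cdot\na\ell)&\equiv u\cdot\na\re\tilde U+\na\ell\cdot(\na\im\tilde U+|D|\tilde v),\\
\jD((a-1)\dv\tilde w)&\equiv\dv((a-1)\na\im\tilde U),\\
|D|((a-1)\Delta\tilde\ell+\na\ell\cdot\na\tilde\ell)&\equiv\dv((a-1)\na\re\tilde U)+\na\ell\cdot\na\re\tilde U,\\
|D|^{-1}\dv(u\cdot\na\tilde u)&\equiv-u\cdot\na\im\tilde U .
\end{align*}
Inserting these relations in \eqref{N} proves the lemma.
\end{proof}

Lemma \ref{para} and \eqref{comm} imply the cruder relations
\begin{equation}\label{crude}
\la^{-1}\big(\pt+iH-i\dv((a-1)\na)\big)\Theta U\equiv0,\qquad\la^{-2}(\pt+iH)\Theta U\equiv0 .
\end{equation}

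Two corrections are needed for an energy estimate without loss. The first removes the term $\na\ell\cdot|D|\tilde v$. Put
\[
U^c=-i|D|^{-1}\tilde S(\tilde v\cdot\na\log\rho),\qquad\text{so that}\quad\|U^c\|_{L^2}\ls\la^{-1}\|b\|_{L^\infty}\|\tilde v\|_{L^2}.
\]
We have $\pt(\tilde v\cdot\na\log\rho)=\dv(\tilde v\,\pt\log\rho)+\pt\tilde v\cdot\na\log\rho$. Here $|\pt\rho|\ls b$, and $\pt v=-\cP(\curl u\times u)$ is $O(\ep)$ in $H^{s-1}$. Hence $\pt U^c\equiv0$, and
\[
\Theta\mathcal LU^c\equiv-ia\Theta\Delta U^c=a|D|\Theta(\tilde v\cdot\na\log\rho)\equiv\Theta(\na\ell\cdot|D|\tilde v).
\]
Thus $\Theta\mathcal L(\tilde U+U^c)\equiv0$.

The second correction adapts the dyadic block to the metric. Let $\Pi$ be the operator with symbol $\pi=\phi(\sqrt{a(t,x)}\,\xi/\la)$, and let $\Psi=\Pi(\tilde U+U^c)$. If $\chi=1$ on $\{\frac13\le|\xi|\le3\}$, then $\Pi\Theta=\Pi$. We claim that $[\mathcal L,\Pi](\tilde U+U^c)\equiv0$. For $\pt$ and the first order terms this follows from $|\pt a|\ls b$ and \eqref{comm}. For $h(D)$ it holds because $h(D)$ commutes with $\Delta_\la$, and $(\Pi-\Delta_\la)f=L(a-1,f)$. Finally, by \eqref{comm}, $[a\Delta,\Pi]$ agrees up to terms $L(b,\cdot)$ with the operator of symbol
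\[
i\na a\cdot\big(2a\xi\,\partial_a\pi-|\xi|^2\na_\xi\pi\big).
\]
This symbol vanishes, since $\pi$ is a function of $a|\xi|^2$. We conclude that $\mathcal L\Psi\equiv0$.

By the mass equation,
\[
\frac12\frac d{dt}\int\rho|\Psi|^2=\re\int\rho\bar\Psi\,\mathcal L\Psi+\im\int(\rho-1)\bar\Psi\,h(D)\Psi ,
\]
and $(\rho-1)\Psi\equiv0$. So the oscillation of $m(\la)\|\sqrt\rho\,\Psi\|_{L^2}$ on $I$ is $O(\mathbf R)$ in $\ell^2$. Moreover
\[
\|\sqrt\rho\,\Psi-U_\la\|_{L^2}\ls\|b\|_{L^\infty}(\|\tilde U\|_{L^2}+\la^{-1}\|\tilde v\|_{L^2}).
\]
With \eqref{mixed}, this gives for $t\in I$
\begin{equation}\label{Ehigh}
\sum_{\la>\Lambda_1}m(\la)^2\big(\|U_\la(t)\|_{L^2}-\|U_\la(T)\|_{L^2}\big)^2\ls\mathbf R^2 .
\end{equation}
It also shows that the bounded sequence $e_\la=m(\la)\|U_\la\|_{L^\infty L^2}$, $\la>\Lambda_1$, satisfies $e_\la\le d_\la+C\delta\sum_{\la'\sim\la}e_{\la'}$ with $\|d\|_{\ell^2}\ls1+\mathbf R$. Iterating this inequality, we obtain
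\begin{equation}\label{Esup}
\sum_{\la>\Lambda_1}m(\la)^2\|U_\la\|_{L^\infty L^2}^2\ls(1+\mathbf R)^2 .
\end{equation}

\medskip\noindent\textbf{Step 5. Closing the estimate of $\|U\|_m$.}
Define the finite quantities
\[
\mathbf Y^2=\sum_{\la\le\Lambda_1}m(\la)^2\|\mathcal N_\la\|_Y^2,\qquad\mathbf D=1+\mathbf B+\mathbf Y+\mathbf Z .
\]
Then $\mathbf R\ls\mathbf D$, and by \eqref{crude},
\begin{equation}\label{Xb}
m(\la)\|U_\la\|_X\lx\mathbf D\qquad\text{for }\la\le8\Lambda_1 .
\end{equation}

\emph{Estimate of $\mathbf Z$.} Split $U_\la$ smoothly into six conic pieces. For $\la>\Lambda_1$, apply Proposition \ref{high} to their translates, with the corresponding translate of $\alpha=a-1$, and use \eqref{crude} and \eqref{Esup}. For $\Lambda_1/8\le\la\le\Lambda_1$, apply it to free waves and use Lemma \ref{transfer} and \eqref{Xb}. Together with \eqref{Wdecay}, this bounds the contribution of $c_kW_k$ to $\mathbf Z$ by
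\[
\delta R_k^{-\sigma}\min(R_k^{1/4},R_k^{3/2}T^{-1/2})\mathbf D\le\delta T^{-2\eta/5}\mathbf D,
\]
up to a power of $\Lambda$. The frequencies $\ls1/T$ of $U^*$ are $\lx\delta T^{-3/2}$ in $L^\infty$. By \eqref{Ustar} and Lemma \ref{transfer}, the rest of $U^*$ is a superposition of $T$-waves multiplied by bounded functions of $t$, with total weight $\lx\delta T^{-\sigma}$. It contributes $\delta T^{1/4-\sigma}\mathbf D$. Hence $\mathbf Z\lx\delta T^{-2\eta/5}\mathbf D$.

\emph{Estimate of $\mathbf B$.} For $\la>\Lambda_1$, cut $I$ into $\la^2$ intervals which carry equal parts of $\|\mathcal N_\la\|_{L^1L^2}$. Apply the Strichartz estimate on each of them. By \eqref{crude} and \eqref{H1} this gives $m(\la)\|U_\la\|_{L^2L^6}\ls\la\mathbf D$. For $\la\le\Lambda_1$ we use \eqref{Xb}. Since $s>5/2$, Bernstein's inequality yields
\[
\mathbf B\lx T^{1/2}\mathbf D\sum_{\la\ge\Lambda}\la^{5/2}m(\la)^{-1}\ls\delta T^{-1/6}\mathbf D .
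\]

\emph{Estimate of $\mathbf Y$.} By translation invariance, \eqref{Qlin} also holds with $S_\mu U^\flat$ in place of $U^\flat$. For $2\le\la\le\Lambda_1$,
\[
\Delta_\la Q(U^\flat,U^\flat)=\Delta_\la Q(U^\flat+S_{\la/16}U^\flat,\,U^\flat-S_{\la/16}U^\flat).
\]
Here, and in $\Delta_\la Q(U^\flat,U^\sharp)$, the second argument involves only blocks $U_{\la'}$ with $\la\ls\la'\le8\Lambda_1$. For $\la=1$ this is true without any rewriting. By \eqref{Qlin} and \eqref{Xb} these terms contribute $\lx\delta T^{-\eta}\mathbf D$.

The term $Q(U^\sharp,U^\sharp)$ contributes $\lx\mathbf B$, because $m(\Lambda_1)\|U^\sharp\|_{H^1}\lx1$. By \eqref{tame}, $\mathcal C$ contributes $\lx\|b\|_{L^2L^\infty}^2$. In $\mathcal S$, the products $S_1v\cdot\na(\ell,w)$ involve only blocks $\la'\sim\la$. Estimating them in $L^\infty L^6\times L^4L^3$ gives $\lx\ep T^{3/4}\mathbf D$. The other products in $\mathcal S$ are $O(\ep\|b\|_{L^\infty})$ in $L^2$, and contribute $\lx\ep^{1/3}\|b\|_{L^1L^\infty}$. In view of \eqref{bsmall}, $\mathbf Y\lx\mathbf B+\delta T^{-\eta/2}\mathbf D$.

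Altogether $\mathbf B+\mathbf Y+\mathbf Z\lx\delta T^{-2\eta/5}(1+\mathbf B+\mathbf Y+\mathbf Z)$. For $\delta$ small it follows that
\[
\mathbf B+\mathbf Y+\mathbf Z\ls\delta T^{-\eta/3}.
\]
For $\la\le\Lambda_1$, the oscillation of $\|U_\la\|_{L^2}$ on $I$ is $\lx\|\mathcal N_\la\|_Y$. Combining this with \eqref{Ehigh}, we obtain
\[
\|U(t)\|_m\le\|U(T)\|_m+C(\delta T^{-\eta/4}+\ep T),\qquad t\in I .
\]
Summing over dyadic $T\le t_*$ gives $\|U(t)\|_m\le\|U(1)\|_m+C\delta$. The hypotheses bound $\|U(1)\|_m$ independently of $M$. So the first bound in \eqref{H1} improves if $M$ is chosen large and then $\delta$ small. This proves Theorem \ref{boot}.\qed

\medskip\noindent\textbf{Conclusion for Theorem \ref{main} and Corollary \ref{cor}.}
We use the following result of \cite{BDD}. For every $r>5/2$, data in $H^{r+1}\times H^r$ with $\rho_0$ close to $1$ generate a unique local solution, continuous with values in that space. It can be continued as long as $\rho$ stays close to $1$ and $\|\rho\|_{W^{2,\infty}}+\|\na u\|_{L^\infty}$ stays bounded.

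The left-hand sides of \eqref{H1} and \eqref{H2} depend continuously on the final time, and $G(T)=0$. By Theorem \ref{boot}, \eqref{sharp} and a continuity argument, the solution exists and satisfies these bounds on $[1,2\delta^2/\ep]$. This interval has length at least $T_\ep$. The stated estimates follow from \eqref{H1} and \eqref{tame}. The last assertion of the theorem is the continuation criterion with $r=N$.

If $\curl u_0=0$, we let $\ep\to0$ in \eqref{H1}, and \eqref{incr} gives the convergence of the profile.\qed

\section{The bilinear estimates}

We use the cells $\theta$ and the norm $[V]=\|\varpi^{1/2}\hat V\|_{L^2(\R^4)}$ described in the appendix. We also write $H(r)=r\sqrt{1+r^2}$, so that $H'\sim\langle r\rangle$ and $H''\sim r/\langle r\rangle$.

\begin{proof}[Proof of Proposition \ref{low}]
The expression $Q(V_1,V_2)$ is a sum of bilinear multipliers acting on $V_1$ or $\bar V_1$ and on $V_2$ or $\bar V_2$. If $\xi_j$ is the frequency of $V_j$, their symbols satisfy
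\begin{equation}\label{symb}
|\mathfrak q|\lx|\xi_1|+|\xi_2|,\qquad\text{and}\quad|\mathfrak q|\lx|\xi_1-\xi_2|\quad\text{for }V_1\bar V_2\text{ and }\bar V_1V_2 .
\end{equation}
The second bound is clear except for $\ell\dv w$, whose mixed part has symbol proportional to $(H(\xi_1)-H(\xi_2))/(\langle\xi_1\rangle\langle\xi_2\rangle)$.

By Lemma \ref{transfer} and duality, we have to estimate
\[
\mathcal J=\int_{\sum\pm(\tau_j,\xi_j)=0}|\hat V_1||\hat V_2||\hat V_3|,\qquad[V_1]=[V_2]=\|\min(\varpi,1)^{1/2}\hat V_3\|_{L^2}=1.
\]
We may assume $\hat V_j\ge0$. The norms of $V_1,V_2$ in $L^4L^2$ and of $V_3$ in $L^2L^2$ are $\ls T^{1/2}$. By Bernstein's inequality, the region where some $|\xi_j|\le T^{-2}$ contributes $O(T^{-3/2})$. At a logarithmic cost, we may thus restrict the $|\xi_j|$ to dyadic ranges, the smallest being $\mu\gtrsim T^{-2}$ and the largest $\nu$. In view of \eqref{symb}, the first assertion follows from
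\begin{equation}\label{J}
\mathcal J\lx\nu^{-1/2}.
\end{equation}
Let $\gamma=C^{-1}\Lambda^{-C}$ with a large absolute constant $C$, and let $L_0=\gamma\mu\nu^2\le1$.

\emph{Large modulations.} We treat first the region $|\vs_3|\ge L_0$. Outside it we have $[V_3]\ls1$, and we treat the regions $|\vs_1|\ge L_0$ and $|\vs_2|\ge L_0$ in the same way. Cut the frequency spaces into cubes whose side is a small multiple of $\mu$. The lowest frequency meets $O(1)$ cubes, and the cubes of the other two determine each other up to $O(1)$ choices. Put the factor with large modulation in $L^2_{t,x}$ and the others in $L^4_{t,x}$. By \eqref{L4} and the Cauchy--Schwarz inequality, the contribution is $\lx L_0^{-1/2}(\mu\nu)^{1/2}\lx\nu^{-1/2}$.

\emph{Small modulations.} Now all $|\vs_j|\le L_0$. Let $r_j=|\xi_j|$ and $E_j=H(r_j)$. As $L_0\ll\mu$, the three signs cannot be equal. After relabelling,
\[
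\xi_3=\xi_1+\xi_2,\qquad|E_3-E_1-E_2|\le3L_0 .
\]
Hence $r_3\ge\max(r_1,r_2)$, and we may assume $r_1\sim\mu$ and $r_2\sim r_3\sim\nu$. The angle $\alpha$ between $\xi_1$ and $\xi_2$ is then at most $2\pi/3$. Since
\[
H(r_1+r_2)-E_1-E_2=\int_0^{r_1}\!\!\int_0^{r_2}H''(x+y)\,dy\,dx\approx\mu\nu^2,
\]
we have $r_1+r_2-r_3\approx\mu\nu^2$. The identity $(r_1+r_2)^2-r_3^2=2r_1r_2(1-\cos\alpha)$ gives
\begin{equation}\label{angle}
\alpha\sim\sin\alpha\approx\nu .
\end{equation}
The group velocities are $p_j=\na H(\xi_j)=\xi_j/k(E_j)$, where $k(E)=E(1+4E^2)^{-1/2}$. Therefore
\[
(p_1-p_2)\wedge(p_3-p_2)=\frac{k(E_1)+k(E_2)-k(E_3)}{k(E_1)k(E_2)k(E_3)}\,\xi_1\wedge\xi_2 .
\]
As $|k'|\le1$ and $k''=-12E(1+4E^2)^{-5/2}$, the numerator is $\approx\mu\nu^2$. So is the denominator, and thus
\begin{equation}\label{wedge}
|(p_1-p_2)\wedge(p_3-p_2)|\approx\mu\nu^2 .
\end{equation}
The constants in \eqref{angle} and \eqref{wedge} do not depend on $\gamma$.

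Cover $\{|\xi_1|\sim\mu\}$ by boundedly overlapping boxes $B$ of size $\gamma\mu\times\gamma\mu\underline\nu\times\gamma\mu\underline\nu$, with the first side radial. For each $B$, tile the spaces of $\xi_2$ and $\xi_3$ by translates of $B$. Keep only the triples of boxes which meet the domain of integration. Given $B$, the other two boxes determine each other up to $O(1)$ choices. By \eqref{angle}, a given $\xi_2$ or $\xi_3$ occurs for $\lx1$ boxes $B$. By the Cauchy--Schwarz inequality it suffices to treat one triple.

Fix a point of the domain in this triple. Choose coordinates so that, at this point, $\xi_1$ lies on the first axis and $\xi_2$ in the plane of the first two axes. Write $O(x,y,z)$ for a vector whose components are $\lx x,y,z$. Suppose that $\mu\ls|\xi|\ls\nu$ and that $e=\xi/|\xi|$ makes an angle $\lx\nu$ with the first axis. Then
\[
\na^2H(\xi)=H''e\otimes e+|\xi|^{-1}H'(\mathrm{Id}-e\otimes e)\quad\text{maps}\quad O(\mu,\mu\nu,\mu\nu)\quad\text{to}\quad\tfrac\mu{|\xi|}O(\nu^2,\nu,\nu).
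\]
It follows that $p_3-p_2=O(\mu\nu,\mu,\mu)$ at the chosen point, and clearly $p_1-p_2=O(\nu^2,\nu,\nu)$. When the $\xi_j$ move independently in their boxes, these two vectors change by $\gamma$ times the same amounts. By \eqref{wedge}, the determinant of their first two components stays $\approx\mu\nu^2$ in modulus. This remains true if we enlarge the boxes to comparable ones with sides parallel to the axes.

We now use the nonlinear Loomis--Whitney inequality in the form of Kinoshita and Schippa \cite{KS}. Let $\Sigma_1,\Sigma_2,\Sigma_3\subset\R^3$ be $C^{1,1}$ graphs over open convex sets, whose unit normals satisfy $|\det(n_1,n_2,n_3)|\ge d$ at all triples of points. Then
\[
\|f_1*f_2\|_{L^2(\Sigma_3)}\le Cd^{-1/2}\|f_1\|_{L^2(\Sigma_1)}\|f_2\|_{L^2(\Sigma_2)},
\]
with an absolute constant $C$. Freeze the modulations $\vs_j$ and the third coordinates of the $\xi_j$. Apply this inequality to the graphs $\tau_j=\vs_j-H(\xi_j)$, with $d\approx\mu\nu^2$. Integration in the third coordinates costs $(\mu\nu)^{1/2}$, by Young's inequality. Integration in each $\vs_j$ costs $(\int_{-1}^1\varpi^{-1})^{1/2}\lx1$. The result is $(\mu\nu^2)^{-1/2}(\mu\nu)^{1/2}=\nu^{-1/2}$, which proves \eqref{J}.

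\emph{Two $R$-waves.} Decompose $W$ and $W'$ into cells with $\vt=(R/T)^{1/2}$. The multipliers acting on the arguments of $Q$ map $R$-waves to $\lx1$ times $R$-waves. By Lemma \ref{cells}(ii), the pairs of cells which are not neighbours contribute $O(T^{-10})$ in $L^1L^2$. Each cell has $\lx1$ neighbours. So it suffices to show $\sup|\mathfrak q|\,\mathcal J\lx\vt^{1/2}$ for one pair of neighbours.

For the mixed products, and for all products if $\nu\le\vt/\gamma$, \eqref{symb} gives $|\mathfrak q|\lx\min(\nu,\vt)$. Then \eqref{J} suffices. For $V_1V_2$ and $\bar V_1\bar V_2$ with $\nu>\vt/\gamma$, all three frequencies are $\sim\nu$. The region of small modulations is empty: in the first case because $\alpha\lx\vt$ contradicts \eqref{angle}, and in the second because the signs are equal. Each frequency lies in a ball of radius $O(\vt)$, so \eqref{L4} gives $\mathcal J\lx\nu^{-3/2}(\nu\vt)^{1/2}$. Since $|\mathfrak q|\lx\nu$, the proof is complete.
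\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $\vt=(R/T)^{1/2}$. Denote by $\theta$ the cells at the frequency $\mu$ of $W$, and by $q$ those at frequency $\la$. Let $\chi'_\theta$ be a real bump function adapted to $\theta$ and equal to $1$ on the support of $\chi_\theta$, and define $\chi'_q$ likewise. By Lemma \ref{cells}(ii), $|W|\lx\mathcal W+T^{-10}$, where
\[
\mathcal W=\Big(\sum_\theta|W_\theta|^2\Big)^{1/2},\qquad W_\theta=e^{-itH}\chi'_\theta(D)f_\theta,\qquad\|(f_\theta)\|_{\ell^2L^2}\ls1 .
\]
We normalize the bracket in the statement to be $1$. We shall prove that for arbitrary $(f_\theta)$,
\begin{equation}\label{goal}
\|\mathcal WV\|_{L^1L^2}\lx\vt^{1/2}T^{1/4}\|(f_\theta)\|_{\ell^2L^2}.
\end{equation}

\emph{Almost orthogonality in time.} For an interval $J\subset I$ put
\[
\mathcal I_J(F)=\Big(\int_Je^{itH}\chi'_\theta(D)F_\theta\,dt\Big)_\theta\in\ell^2L^2,\qquad
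\|Z\|_J^2=\sup_{\theta,\,x_0,\,r\ge1}\frac1r\int_J\int_{|x-x_0-tp_\theta|\le r}|Z|^2\,dx\,dt .
\]
Let a point $t_0$ divide $J$ into intervals $J_-$ and $J_+$. Suppose that $|F^\pm_\theta|\le|Z^\pm|\Phi_\theta$, where $\sum_\theta\|\Phi_\theta(t)\|_{L^2}^2\le1$ for all $t$. We claim that
\begin{equation}\label{off}
|\langle\mathcal I_{J_+}(F^+),\mathcal I_{J_-}(F^-)\rangle|\lx\vt|J|^{1/2}\|Z^+\|_J\|Z^-\|_J .
\end{equation}
Write the left-hand side as an integral over $(t,t')\in J_+\times J_-$, and consider the part where $d\le t-t'<2d$. There $t$ and $t'$ lie in $J_d=J\cap[t_0-2d,t_0+2d]$. For each $\theta$, tile $J_d\times\R^3$ by cubes of side $r=(\um\vt)^{-1}+d\vt$ moving with velocity $p_\theta$. On each such tube $\mathcal T$,
\[
\|F^\pm_\theta\|_{L^1(\mathcal T)}\ls r^{1/2}\|Z^\pm\|_J\|\Phi_\theta\|_{L^2(\mathcal T)}.
\]
By Lemma \ref{cells}(i) and Schur's test, this part is
\[
\lx\vt d^{-1/2}\|Z^+\|_J\|Z^-\|_J\sum_\theta\|\Phi_\theta\|_{L^2(J_d\times\R^3)}^2\ls\vt d^{1/2}\|Z^+\|_J\|Z^-\|_J .
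\]
Summing over dyadic $d\le|J|$ gives \eqref{off}. The same statement holds for the cells $q$.

\emph{Free waves.} We show next that
\begin{equation}\label{free}
\|\mathcal W\,e^{-itH}g\|_{L^1(J,L^2)}\lx(\vt/\la)^{1/2}|J|^{1/4}\|(f_\theta)\|_{\ell^2L^2}\|g\|_{L^2}
\end{equation}
when $g$ has frequencies in $\{\la/4\le|\xi|\le4\la\}$. For fixed $\theta$, the sets $\theta+q$ have bounded overlap. So we may replace $e^{-itH}g$ by $\mathcal V=(\sum_q|V_q|^2)^{1/2}$, where $V_q=e^{-itH}\chi_q'(D)g_q$ and $(g_q)\in\ell^2L^2$. By duality, fix $(\Phi_{\theta q})$ with $\sum\|\Phi_{\theta q}(t)\|_{L^2}^2\le1$. We must bound the operators $B_J$ defined by
\[
\langle B_J(f_\theta),(g_q)\rangle=\sum_{\theta,q}\int_J\int W_\theta\bar V_q\Phi_{\theta q}\,dx\,dt .
\]
Since $\la\ge A\Lambda$, the velocities in $\theta$ and in $q$ differ by $\gtrsim\la$ in the direction of $p_q$. Apply Plancherel's theorem on hyperplanes orthogonal to $p_q$ which move with velocity $p_\theta$. This gives the local smoothing bound $\|\mathcal V\|_J\ls\la^{-1/2}\|(g_q)\|_{\ell^2L^2}$. The same argument bounds $\mathcal W$ on tubes with velocities $p_q$.

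Now $B_J^*(g_q)=\mathcal I_J(F)$ with $F_\theta=\sum_qV_q\bar\Phi_{\theta q}$, and $|F_\theta|\le\mathcal V(\sum_q|\Phi_{\theta q}|^2)^{1/2}$. The operator $B_J$ has the same form with $\theta$ and $q$ exchanged. Two applications of \eqref{off} therefore give
\[
\|B_{J_-}B_{J_+}^*\|+\|B_{J_-}^*B_{J_+}\|\lx\vt\la^{-1}|J|^{1/2}.
\]
Any two operators satisfy the following inequality of Cotlar--Stein type:
\[
\|B_-+B_+\|^2\le\max\|B_\pm\|^2+\|B_-B_+^*\|+2\|B_-^*B_+\| .
\]
Indeed, $B_-^*B_-+B_+^*B_+$ has the same norm as the matrix $(B_iB_j^*)_{i,j=\pm}$. We bisect $J$ repeatedly. As $\|B_J\|\ls|J|$ by Bernstein's inequality, we obtain
\[
\|B_J\|^2\lx\vt\la^{-1}\sum_{k\ge0}(2^{-k}|J|)^{1/2},
\]
which proves \eqref{free}.

\emph{Local smoothing for $V$.} The measure $d\mathfrak m=(\la^{-1}\|F\|_{L^2}+\la^{-2}\|(\pt+iH)V\|_{L^2})\,dt$ has mass at most $1$. We claim that
\begin{equation}\label{ls}
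\|V\|_J^2\ls\la^{-1}+\mathfrak m(J).
\end{equation}
Say that $\xi_1\ge|\xi|/2$ on the spectrum of $V$. Let $\zeta_0$ be a real Schwartz function with $\zeta_0\ge1$ on $[-1,1]$ and spectrum in $[-1,1]$. Let $p=O(\Lambda)$ be the first component of $p_\theta$, and put
\[
\zeta=\zeta_0((x_1-x_0-tp)/r),\qquad\varphi=\int_{-\infty}^{x_1}\zeta^2\,dx_1\ls r .
\]
The equation gives
\[
\frac d{dt}\int\varphi|V|^2=2\im\int(1+\alpha)\overline{\zeta V}\,\partial_1(\zeta V)-p\|\zeta V\|_{L^2}^2+2\im\int\varphi\bar Vh(D)V+2\re\int\varphi\bar VF .
\]
The spectrum of $\zeta V$ lies in $\{\xi_1\sim|\xi|\sim\la\}$. For $A$ large, the sum of the first two terms is thus $\gtrsim\la\|\zeta V\|_{L^2}^2$. In the third term, $h(D)$ acts by convolution with a real even kernel $k$ such that $\int|y||k|\ls1$. So this term is at most
\[
\iint|k(y)|\,|\varphi(x)-\varphi(x-y)|\,|V(x)||V(x-y)|\,dx\,dy .
\]
As $\partial_1\varphi=\zeta^2$, its integral over $J$ is $\ls\mathcal M:=\sup_{x_0}\int_J\|\zeta V\|_{L^2}^2$. Integrating over $J$ and taking the supremum in $x_0$, we get $\la\mathcal M\ls\mathcal M+r(1+\la\mathfrak m(J))$. This proves \eqref{ls}.

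\emph{Conclusion.} By duality, \eqref{goal} follows from $\|\mathcal I_I\|^2\lx\vt T^{1/2}$, where $\mathcal I_J=\mathcal I_J((V\Phi_\theta)_\theta)$ and $\sum_\theta\|\Phi_\theta(t)\|_{L^2}^2\le1$. Bisect $I$ repeatedly into intervals of equal $\mathfrak m$-measure, until there are $\la^2$ of them. Then
\[
\|\mathcal I_I\|^2=\sum_{J\text{ final}}\|\mathcal I_J\|^2+2\re\sum_{J\text{ not final}}\langle\mathcal I_{J_+},\mathcal I_{J_-}\rangle .
\]
The intervals of generation $j$ satisfy $\mathfrak m(J)\le2^{-j}$ and $\sum|J|^{1/2}\le2^{j/2}T^{1/2}$. On a final interval $\|(\pt+iH)V\|_{L^1(J,L^2)}\le1$. So Duhamel's formula and \eqref{free} give $\|\mathcal I_J\|^2\lx\vt\la^{-1}|J|^{1/2}$, and the first sum is $\lx\vt T^{1/2}$. By \eqref{off} and \eqref{ls}, the second sum is
\[
\lx\vt T^{1/2}\sum_{2^j<\la^2}2^{j/2}(\la^{-1}+2^{-j})\ls\vt T^{1/2}.\qedhere
\]
\end{proof}

\section{Appendix}

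We recall from \cite{GNT1} (see \cite{KT} for the endpoint) that, uniformly in $\mu$,
\begin{equation}\label{disp}
\|e^{-itH}\Delta_\mu f\|_{L^\infty}\ls|t|^{-3/2}\|f\|_{L^1},\qquad\|e^{-itH}f\|_{L^\infty L^2\cap L^2L^6}\ls\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{transfer}
Let $\|V\|_X\le1$. Then on $I$, $V$ is a superposition of functions $\gamma(t)e^{-itH}f$, with $|\gamma|\le1$ and $\|f\|_{L^2}\le1$, of total weight $\lx1$. Moreover $V$ has an extension to $\R^4$, with the same spatial frequencies, such that $[V]:=\|\varpi^{1/2}\hat V\|_{L^2}\lx1$.

If $V$ is any function on $\R^4$ with frequencies in $B(\xi_0,r)$, where $4r\le|\xi_0|\ls\Lambda$, then
\begin{equation}\label{L4}
\|V\|_{L^4(\R^4)}\lx(r|\xi_0|)^{1/4}[V].
\end{equation}
\end{lemma}

\begin{proof}
Write $(\pt+iH)V=F_1+F_2$ as in the definition of $Y$, and set $\hat V_2=\hat F_2/(i\vs+T^{-1})$. Then $[V_2]\ls1$. By Fourier inversion and the Cauchy--Schwarz inequality, $V_2=\int e^{it\vs}e^{-itH}f_\vs\,d\vs$ with $\int\|f_\vs\|_{L^2}d\vs\lx1$. The difference $V-V_2$ has source $F_1+T^{-1}V_2$, which is $\lx1$ in $L^1L^2$. By Duhamel's formula it is a superposition of functions $1_{[t',2T]}(t)e^{-itH}f$. Since $\int\varpi|\hat1_{[t',2T]}|^2d\vs\ls\log(2T)$, the first part follows.

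For \eqref{L4}, let $B=B(\xi_0,r)$. In the coordinates $r_1=|\xi'|$ and $r_2=|\xi-\xi'|$, Lebesgue measure integrated over the angle is $2\pi r_1r_2|\xi|^{-1}dr_1dr_2$. As $H'\ge1$,
\[
\int_{\xi',\,\xi-\xi'\in B}\delta\big(\tau-H(\xi')-H(\xi-\xi')\big)\,d\xi'\ls r|\xi_0| .
\]
By Plancherel's theorem this gives the $L^4$ bound for free waves. By superposition it gives \eqref{L4} for the part $|\vs|\le1$ of $V$. For the part $|\vs|\ge1$, the embedding $H^{1/3}(\R)\subset L^4(\R)$ and Bernstein's inequality give the constant $r^{3/4}\lx(r|\xi_0|)^{1/4}$.
\end{proof}

Let $\mu$ be dyadic and $0<\vt\le1$. Cover $\{\mu/4\le|\xi|\le4\mu\}$ by boundedly overlapping boxes $\theta\subset\{|\xi|\sim\mu\}$, with radial side $\sim\min(\mu,\vt)$ and the other two sides $\sim\um\vt$. We call them \emph{cells}. Let $(\chi_\theta)$ be a partition of unity by bump functions adapted to the cells, let $\xi_\theta$ be the centres, and let $p_\theta=\na H(\xi_\theta)$.

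\begin{lemma}\label{cells}
{\rm(i)} Let $\chi$ be a bump function adapted to $\theta$, and let $0<|t|\le T$. The kernel of $e^{-itH}\chi(D)$ satisfies
\[
|\mathcal K(t,x)|\lx\vt|t|^{-1/2}r^{-1}\langle(x-tp_\theta)/r\rangle^{-4},\qquad r=(\um\vt)^{-1}+|t|\vt .
\]
{\rm(ii)} Let $W$ be an $R$-wave, $\vt=(R/T)^{1/2}$ and $t\in[T,2T]$. Then $\chi_\theta(D)W(t)=O(T^{-100})$ outside a set $B_\theta(t)$ with the following property. If $B_\theta(t)$ meets $B_{\theta'}(t)$, where $\theta'$ may be a cell of another $R$-wave, then
\[
\big||\xi_\theta|-|\xi_{\theta'}|\big|+\angle(\xi_\theta,\xi_{\theta'})\lx\vt .
\]
Call two cells \emph{neighbours} if they satisfy this bound. An $R$-wave has $\lx T^{3/2}$ cells, and $\lx1$ of them are neighbours of a given cell.
\end{lemma}

\begin{proof}
Subtract from $H$ its affine part at $\xi_\theta$, and rescale $\theta$ to the unit cube. All derivatives of the resulting function are $O(\um\vt^2)$. For $\mu\ge1$ this is immediate. For $\mu\le1$ it is seen separately for $|\xi|$ and for $H-|\xi|$, whose derivatives of order $k$ are $O(\mu^{3-k})$. By integration by parts, $\mathcal K$ is $O(|\theta|)$ and decays rapidly away from the box $tp_\theta+(1+|t|\um\vt^2)\theta^*$, where $\theta^*$ is the dual box.

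The sides of this box are $\ls r$. By \eqref{disp} and $|\theta|\ls\um^2\vt^3$, we also have
\[
|\mathcal K|\ls\min(|\theta|,|t|^{-3/2})\ls\vt|t|^{-1/2}r^{-1}.
\]
We use this bound for $|x-tp_\theta|\le\Lambda r$, and the rapid decay elsewhere. This proves (i).

For (ii), the counting statements are clear. If $\Lambda\vt\gtrsim1$, in particular if $R=T$, take $B_\theta(t)=\R^3$. Otherwise note that $T\um\vt^2=R\um\ge1$ and $R=T\vt^2$. So we may take for $B_\theta(t)$ a box centred at $tp_\theta$, with radial side $\sim\Lambda T\vt(\um+\vt)$ and other sides $\sim\Lambda T\vt$. Its points satisfy
\[
\angle(x,\xi_\theta)\lx\vt,\qquad\big||x|/t-H'(|\xi_\theta|)\big|\lx\vt(\um+\vt).
\]
The claim now follows from $|H'(r_1)-H'(r_2)|\gtrsim|r_1-r_2|\min(1,r_1+r_2)$.
\end{proof}

We finish with the product and commutator estimates. We write $L(f,f')$ for any function bounded pointwise by $C\int|f(x-y)||f'(x-z)|\,d\mathfrak p(y,z)$, where $\mathfrak p$ is a probability measure which does not depend on time. Let $\pi(x,\xi)$ be supported in $|\xi|\sim\la$, with $|\partial_\xi^k\pi|\ls\la^{-|k|}$ for all $k$. The kernel of $\pi(x,D)$ is $O(\la^3\langle\la(x-y)\rangle^{-6})$. Taylor's formula for $f$ therefore gives
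\begin{equation}\label{comm}
\begin{aligned}
{}[\pi(x,D),f]f'&=\la^{-1}L(\na f,f'),\\
[\pi(x,D),f]f'&=-i\na f\cdot(\na_\xi\pi)(x,D)f'+\la^{-2}L(\na^2f,f').
\end{aligned}
\end{equation}
Let $m$ be any dyadic weight with $2\le m(2\la)/m(\la)\le C$, for instance the weight of Section 2 multiplied by $\la^{j}$ with $|j|\le1$. Let $F$ be smooth and vanish to order $k\ge1$ at $0$. Then
\begin{equation}\label{tame}
\|ff'\|_m\ls\|f\|_{L^\infty}\|f'\|_m+\|f'\|_{L^\infty}\|f\|_m,\qquad\|F(f)\|_m\ls\|f\|_{L^\infty}^{k-1}\|f\|_m,
\end{equation}
the second for real $f$ with $\|f\|_{L^\infty}$ small. The usual proofs for Sobolev weights \cite[Chapter 2]{BCD} use only these bounds on $m(2\la)/m(\la)$.

\begin{thebibliography}{99}
\bibitem{AM} D. G. Andrews and M. E. McIntyre, An exact theory of nonlinear waves on a Lagrangian-mean flow, J. Fluid Mech. 89 (1978), 609--646.
\bibitem{Au} C. Audiard, On the time of existence of solutions of the Euler--Korteweg system, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 1139--1183.
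\bibitem{AH} C. Audiard and B. Haspot, Global well-posedness of the Euler--Korteweg system for small irrotational data, Comm. Math. Phys. 351 (2017), 201--247.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier analysis and nonlinear partial differential equations, Springer, 2011.
\bibitem{BBC} I. Bejenaru, V. Borges and T. Chan, Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D, arXiv:2610.22237.
\bibitem{BH} I. Bejenaru and S. Herr, Convolutions of singular measures and applications to the Zakharov system, J. Funct. Anal. 261 (2011), 478--506.
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, A convolution estimate for two-dimensional hypersurfaces, Rev. Mat. Iberoam. 26 (2010), 707--728.
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, A non-linear generalisation of the Loomis--Whitney inequality and applications, Math. Res. Lett. 12 (2005), 443--457.
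\bibitem{BC} S. Benzoni-Gavage and D. Chiron, Long wave asymptotics for the Euler--Korteweg system, Rev. Mat. Iberoam. 34 (2018), 245--304.
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, On the well-posedness for the Euler--Korteweg model in several space dimensions, Indiana Univ. Math. J. 56 (2007), 1499--1579.
\bibitem{GHN} Z. Guo, Z. Hani and K. Nakanishi, Scattering for the 3D Gross--Pitaevskii equation, Comm. Math. Phys. 359 (2018), 265--295.
\bibitem{GNT1} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering for the Gross--Pitaevskii equation, Math. Res. Lett. 13 (2006), 273--285.
\bibitem{GNT3} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for the Gross--Pitaevskii equation in three dimensions, Commun. Contemp. Math. 11 (2009), 657--707.
\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970.
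\bibitem{IL} A. D. Ionescu and V. Lie, Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity, Adv. Math. 325 (2018), 719--769.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KS} S. Kinoshita and R. Schippa, Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation, J. Funct. Anal. 280 (2021), 108904; arXiv:2003.02694.
\bibitem{KTY} H. Kurabe, R. Takada and T. Yoshizawa, Lower bounds for the lifespan of solutions to the Euler--Korteweg equations, arXiv:2609.21244.
\bibitem{Sun} C. Sun, Large time existence of Euler--Korteweg equations and two-fluid Euler--Maxwell equations with vorticity, arXiv preprint, 2020.
\end{thebibliography}

\end{document}
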